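\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Isometric copies with trivial dual]{Isometric copies with trivial dual: failure of Figiel's theorem for every quasi-Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
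\keywords{$p$-Banach spaces, isometries, Lipschitz-free $p$-spaces, Figiel's theorem, trivial dual}

\begin{document}

\begin{abstract}
Albiac, Ansorena and C\'uth recently showed that, for $0<p<1$, every nonzero real Banach space has an isometric embedding into a $p$-Banach space with no linear left inverse. We remove the local convexity of the domain and strengthen the conclusion. Every nonzero real $p$-Banach space $X$ has an isometric embedding $\varphi$ into a $p$-Banach space $Y$, with $\varphi(0)=0$ and $\varphi(X)$ spanning a dense subspace, such that no nonzero linear map on $X$ factors linearly through $\varphi$ and every Lipschitz map from $Y$ into a metric space is constant. In particular, $Y$ has trivial dual. The proof rests on a slicing argument in Lipschitz-free $p$-spaces. We also show that, when $X$ is a Banach space, linear left inverses can already be lost in $X\oplus\RR^2$, with a $p$-norm arbitrarily close to a norm. The least dimension of a counterexample with domain $\RR$ is three.
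\end{abstract}

\maketitle

\section{Introduction}\noindent
The distance of a normed space is defined from its linear operations, and much of nonlinear functional analysis tries to recover the operations from the distance. This works best for maps which preserve distances exactly. Mazur and Ulam \cite{MU} proved that an isometry of one real normed space onto another is affine, and Rolewicz \cite{Rol} carried their theorem over to quasi-Banach spaces (see also \cite{Alb}). An isometry which is not onto may be far from affine, but in the locally convex setting it can always be undone by a linear operator. We write $[A]$ for the closed linear span of a set $A$.

\begin{theorem}[Figiel \cite{Fig}]\label{thm:Figiel}
If $\varphi$ is an isometric embedding of a real Banach space $X$ into a real Banach space and $\varphi(0)=0$, then $T\circ\varphi=\Id_X$ for some linear contraction $T\colon[\varphi(X)]\to X$.
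\end{theorem}

Godefroy and Kalton \cite{GK} used this result to prove that a Banach space containing an isometric copy of a separable Banach space also contains a linear isometric copy of it.

Both theorems are now known to fail when the target is a $p$-Banach space with $0<p<1$, that is, a complete quasi-normed space on which $\norm{\cdot}^p$ is subadditive. The counterexamples come from the Lipschitz-free $p$-spaces $\F_p(X)$ of \cite{AK,AACD}. Albiac, Ansorena and C\'uth proved in \cite{Schur} that the free $p$-space over a metric space has no infinite-dimensional locally convex subspace, which disposes of the Godefroy--Kalton theorem. They then answered a question of Kalton about Theorem~\ref{thm:Figiel}.

\begin{theorem}[{\cite[Theorem 1.2]{AAC}}]\label{thm:AAC}
For $0<p<1$, each nonzero real Banach space $X$ has an isometric embedding $\varphi$ into a $p$-Banach space $Y$ isomorphic to $\F_p(X)$ such that $\varphi(0)=0$, $[\varphi(X)]=Y$, and $\varphi$ has no linear left inverse on $\spn(\varphi(X))$.
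\end{theorem}

This is the closest earlier result that we know of, and it leaves three matters unsettled. First, the domain has to be a Banach space. The proof uses the triangle inequality of $X$, and it uses real-valued Lipschitz bump functions, which do not exist on $L_p$. Second, only one direction of $X$ is lost: $Y$ is the quotient of $\F_p(X)$ by a line, and all the functionals in a hyperplane of $X^*$ still factor linearly through $\varphi$. Third, $Y$ is infinite-dimensional and not locally convex even for $X=\RR$, so one might suspect that the failure of the Hahn--Banach theorem is to blame. Our main theorem settles the first two matters.

\begin{theorem}\label{thm:main}
Let $0<p<1$ and let $X$ be a nonzero real $p$-Banach space. There are a $p$-Banach space $Y$ and an isometric embedding $\varphi\colon X\to Y$, with $\varphi(0)=0$ and $[\varphi(X)]=Y$, which have the following properties.
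\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{it:lin} If $T$ is a linear map from $\spn(\varphi(X))$ into a vector space and $T\circ\varphi$ is linear, then $T=0$.
\item\label{it:lip} If $T$ is a linear map from $\spn(\varphi(X))$ into a $q$-Banach space, $p<q\le1$, and $T\circ\varphi$ is Lipschitz, then $T=0$.
\item\label{it:hol} Every map from $Y$ into a metric space which is H\"older of some order $\alpha>p$ is constant. In particular, $Y^*=\{0\}$.
\end{enumerate}
\end{theorem}

No continuity is assumed of $T$. Property~\ref{it:lin} excludes the identity of $X$ together with every other nonzero linear map on $X$. When $X$ is a Banach space, \ref{it:hol} shows that $\varphi$ does not even have a nonlinear Lipschitz left inverse on $Y$. The identity of $Y$ shows that neither $q=p$ nor $\alpha=p$ can be allowed. We shall deduce that Figiel's theorem fails for every nonzero quasi-Banach domain, whatever its quasi-norm (Corollary~\ref{cor:quasi}). We shall also extend Theorem~\ref{thm:AAC}, including the isomorphism $Y\simeq\F_p(X)$, to all $p$-Banach spaces with nonzero dual (Corollary~\ref{cor:line}).

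The third matter is settled by an explicit example. It shows that a target with a locally convex topology does not restore Figiel's theorem.

\begin{theorem}\label{thm:codim}
Let $0<p<1$ and $\varepsilon>0$. Let $Z$ be a real Banach space, and let $X\ne\{0\}$ be the range of a norm-one projection on $Z$ with two-dimensional kernel. Then there are a $p$-norm $N$ on $Z$ with
\[
(1+\varepsilon)^{-1}\norm{z}\le N(z)\le(1+\varepsilon)\norm{z},\qquad z\in Z,
\]
and an isometric embedding $\varphi\colon X\to(Z,N)$ such that $\varphi(0)=0$, $\spn(\varphi(X))=Z$, and $\varphi$ has no linear left inverse.
\end{theorem}

Every nonzero Banach space $X$ occurs here, with $Z=X\oplus_1\RR^2$. One may also take for $Z$ the space $\ell_2$, or the Euclidean space of dimension three. For $X=\RR$ we prove that three is the least possible dimension (Proposition~\ref{prop:plane}). We do not know whether codimension one suffices for some larger $X$.

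Let us fix notation for the free $p$-space over a $p$-Banach space $X$. Put
\[
D(x,y)=\norm{x-y}^p,\qquad x,y\in X,
\]
so that $D$ is a metric. By \cite{AACD}, $\F_p(X)$ is a $p$-Banach space equipped with an isometric embedding $\delta\colon X\to\F_p(X)$ such that $\delta(0)=0$, the vectors $\delta(x)$ with $x\neq0$ are linearly independent, and their span $\Pcal$ is dense. Moreover, every Lipschitz map $g$ from $X$ into a $p$-Banach space with $g(0)=0$ is of the form $\hat g\circ\delta$ for a linear operator $\hat g$ whose norm is the Lipschitz constant of $g$.

Write $\Delta(x,y)=\delta(x)-\delta(y)$. An \emph{expansion} of $\mu\in\Pcal$ is a representation of it as a finite sum
\begin{equation}\label{eq:exp}
\mu=\sum_l a_l\,\Delta(x_l,y_l),
\end{equation}
and its \emph{cost} is $\sum_l\abs{a_l}^pD(x_l,y_l)$. We have
\begin{equation}\label{eq:norm}
\norm{\mu}^p=\inf\{\text{cost of an expansion of }\mu\}.
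\end{equation}
Indeed, the right side is the $p$th power of a $p$-norm on $\Pcal$ which dominates $\norm{\cdot}$. Since $\delta$ is a contraction for this $p$-norm, the universal property gives the opposite inequality.

By linear independence, an arbitrary map $g$ from $X$ into a vector space induces a linear map $\mu\mapsto\pair{\mu}{g}$ on $\Pcal$ with $\pair{\Delta(x,y)}{g}=g(x)-g(y)$. The \emph{barycenter} of $\mu$ is $\beta(\mu)=\pair{\mu}{\Id_X}$. We say that $\mu$ is \emph{carried by} a set $A\subseteq X$ if it has an expansion with all the points $x_l,y_l$ in $A$. In that case $\pair{\mu}{g}$ depends only on the restriction of $g$ to $A$, and it vanishes if this restriction is constant.

As in \cite[Proposition 1.3]{AAC}, the space $Y$ will be a quotient of $\F_p(X)$. The next proposition lists what is required of the kernel.

\begin{proposition}\label{prop:scheme}
Let $0<p<1$, let $X$ be a nonzero $p$-Banach space, and let $C>0$. Suppose that a closed subspace $W$ of $\F_p(X)$ satisfies the following conditions.
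\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{it:a} $\norm{\Delta(u,v)+w}\ge\norm{u-v}$ for all $u,v\in X$ and $w\in W$.
\item\label{it:b} For every $\nu\in\Pcal$ and every sufficiently large $k$ there are $\nu_1,\dots,\nu_k\in\Pcal$, each with the same norm and the same barycenter as $\nu$, such that
\[
\nu-(C/k)^{1/p}(\nu_1+\dots+\nu_k)\in W.
\]
\end{enumerate}
Let $Q\colon\F_p(X)\to Y=\F_p(X)/W$ be the quotient map. Then $Y$ and $\varphi=Q\circ\delta$ satisfy the conclusions of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Condition~\ref{it:a} says that $\varphi$ is isometric. Clearly $\varphi(0)=0$, and $\spn(\varphi(X))=Q(\Pcal)$ is dense in $Y$. Fix $\nu\in\Pcal$. For large $k$, condition~\ref{it:b} gives
\begin{equation}\label{eq:split}
Q\nu=(C/k)^{1/p}\sum_{j=1}^kQ\nu_j.
\end{equation}

Let $T$ be linear on $Q(\Pcal)$ and put $S=T\circ\varphi$, so that $TQ\mu=\pair{\mu}{S}$ for $\mu\in\Pcal$. If $S$ is linear, then $TQ=S\beta$ on $\Pcal$, and \eqref{eq:split} yields
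\[
TQ\nu=C^{1/p}k^{1-1/p}\,TQ\nu.
\]
The scalar factor tends to zero, so $TQ\nu=0$. If instead $S$ is $L$-Lipschitz with values in a $q$-Banach space, $q>p$, then $\norm{TQ\mu}\le L\norm{\mu}$ by \eqref{eq:norm}. Hence
\[
\norm{TQ\nu}^q\le k\,(C/k)^{q/p}L^q\norm{\nu}^q\longrightarrow0.
\]
This proves \ref{it:lin} and \ref{it:lip}.

Finally, suppose that $d(F(y),F(y'))\le L\norm{y-y'}^\alpha$ for all $y,y'\in Y$, where $\alpha>p$. Joining $0$ to $Q\nu$ through the partial sums of \eqref{eq:split}, we obtain
\[
d(F(Q\nu),F(0))\le Lk\,(C/k)^{\alpha/p}\norm{\nu}^\alpha\longrightarrow0.
\]
Thus $F$ is constant on $Q(\Pcal)$, and by continuity on $Y$.
\end{proof}

The difficulty is to reconcile \ref{it:b}, which makes $W$ very large, with \ref{it:a}. We shall take for $\nu_1,\dots,\nu_k$ copies of $\nu$ placed in $k$ separated balls along a line. In the metric $D$ such a row of balls has diameter of order $k^p$, which is much smaller than $k$. Consequently an economical expansion of $\Delta(u,v)$ can profit from only a small proportion of the copies, and must pay for the others. Section~\ref{sec:local} contains three estimates on expansions, Section~\ref{sec:blocks} turns this idea into an inequality, and Section~\ref{sec:quotient} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:codim}, on Theorem~\ref{thm:codim}, is independent of the rest.

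The plan of finding directions along which the norm of every molecule grows, and then perturbing them, is that of \cite[Section 2]{AAC}, and separated balls along a line appear in \cite[Section 3]{AAC}. Forcing a trivial dual by identifying vectors with sums of many small vectors is a classical device (see \cite{KPR}). The cost of an expansion is a branched transport cost, and our slicing arguments are of a kind customary in that subject (see \cite{BCM}) and in geometric measure theory. All vector spaces below are real, $B_X$ is the closed unit ball of $X$, and $t_+=\max\{t,0\}$.

\section{Quantitative localization of expansions}\label{sec:local}\noindent
In this section $0<p<1$, $X$ is a $p$-Banach space, and an expansion \eqref{eq:exp} of a vector $\mu\in\Pcal$ is fixed. For $z\in X$ and $r>0$ put
\[
U(z,r)=\{x\in X\colon D(x,z)<r\},\qquad h_{z,r}(x)=(r-D(x,z))_+,
\]
and
\[
D_{z,r}(x,y)=\min\{D(x,y),\,h_{z,r}(x)+h_{z,r}(y)\}.
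\]
This measures distances after the complement of $U(z,r)$ has been collapsed to a point. As $h_{z,r}$ is nonnegative and $1$-Lipschitz for $D$,
\begin{equation}\label{eq:h}
\abs{h_{z,r}(x)-h_{z,r}(y)}\le D_{z,r}(x,y),
\end{equation}
and
\begin{equation}\label{eq:out}
D_{z,r}(x,y)=h_{z,r}(x)\qquad\text{if }y\notin U(z,r).
\end{equation}
The \emph{local cost} of the expansion is
\[
M_z(r)=\sum_l\abs{a_l}^pD_{z,r}(x_l,y_l).
\]
Each term of this sum is a continuous, nondecreasing, piecewise affine function of $r$. We denote by $\Lambda_z(r)$ the set of those $l$ for which exactly one of $x_l,y_l$ lies in $U(z,r)$.

The first lemma says that the local cost accounts for any part of $\mu$ that sits near $z$. With a constant depending on $p$, it can also be obtained from the comparison of metric quotients in \cite[Section 4]{Schur}, which relies on \cite{AA}. We give a direct proof.

\begin{lemma}\label{lem:local}
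Suppose that $\mu=\sigma+\nu$, where $\sigma$ is carried by $z+B_X$ and $\nu$ is carried by $X\setminus U(z,2)$. Then $\norm{\sigma}^p\le4M_z(2)$.
\end{lemma}

\begin{proof}
For $1<r<2$, let $\pi_r\colon X\to X$ fix the points of $U(z,r)$ and send all other points to $z$. Pairing \eqref{eq:exp} with $\delta\circ\pi_r$ gives
\[
\sigma=\sum_la_l\,\Delta(\pi_r(x_l),\pi_r(y_l)).
\]
By \eqref{eq:norm}, it is enough to prove that
\begin{equation}\label{eq:avg}
\int_1^2D(\pi_r(x),\pi_r(y))\,dr\le4D_{z,2}(x,y),\qquad x,y\in X.
\end{equation}
Write $h=h_{z,2}$, $s=D(x,z)$ and $t=D(y,z)$, and assume that $s\le t$. The integrand vanishes for $r\le s$. For $s<r\le t$ it equals $s<2$, and these values of $r$ form a set of measure at most $h(x)-h(y)$. By \eqref{eq:h}, they contribute at most $2D_{z,2}(x,y)$.

For $r>t$ the integrand equals $D(x,y)\le s+t<4$, and these values of $r$ form a set of measure at most $\min\{1,h(y)\}$. Since $h(y)\le h(x)$, they contribute at most
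\[
\min\{D(x,y),4h(y)\}\le2D_{z,2}(x,y).
\]
This proves \eqref{eq:avg}.
\end{proof}

Next we show that if the local cost is small, then the coefficients which cross a suitable sphere are small in comparison with it. Set
\[
\eta=\left(\frac{1-p}{6}\right)^{1/(1-p)}.
\]

\begin{lemma}\label{lem:radius}
If $M_z(3)\le\eta$, then there is $r\in(2,3)$ such that
\[
\sum_{l\in\Lambda_z(r)}\abs{a_l}\le\frac16M_z(r).
\]
\end{lemma}

\begin{proof}
Write $M=M_z$. Suppose that $r$ is none of the numbers $D(x_l,z)$, $D(y_l,z)$. If $l\in\Lambda_z(r)$, then \eqref{eq:out} shows that the $l$th term of $M$ has derivative $\abs{a_l}^p$ at $r$. Hence, for all but finitely many $r$,
\[
M'(r)\ge\sum_{l\in\Lambda_z(r)}\abs{a_l}^p\ge\Bigg(\sum_{l\in\Lambda_z(r)}\abs{a_l}\Bigg)^p.
\]
If the conclusion were false, we would have $M'>(M/6)^p$ on $(2,3)$ outside a finite set. Then $M>0$ on $(2,3]$, and $(M^{1-p})'\ge(1-p)6^{-p}$ on $(2,3)$ outside that set. Integration would give
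\[
M(3)^{1-p}\ge(1-p)6^{-p}>\eta^{1-p},
\]
contrary to the hypothesis.
\end{proof}

The last lemma replaces duality. It tests the expansion against the level sets of a function which need not be continuous.

\begin{lemma}\label{lem:level}
Suppose that $\mu=\Delta(u,v)+\sum_{i\in I}\sigma_i$, where $I$ is finite and $\sigma_i$ is carried by $A_i$. Let $R\subseteq I$, and let $f,g\colon X\to\RR$ be such that $g$ is $1$-Lipschitz for $D$, $f=g$ on $A_i$ for $i\in R$, and $f$ is constant on $A_i$ for $i\in I\setminus R$. Then
\[
\abs{f(u)-f(v)}\le\sum_l\min\{1,\abs{a_l}\}\abs{f(x_l)-f(y_l)}+\sum_{i\in R}\norm{\sigma_i}^p.
\]
\end{lemma}

\begin{proof}
For $t\in\RR$, let $f_t$ and $g_t$ be the indicator functions of $\{f>t\}$ and $\{g>t\}$. Pairing \eqref{eq:exp} with $f_t$, we get
\[
f_t(u)-f_t(v)=\sum_la_l\,(f_t(x_l)-f_t(y_l))-\sum_{i\in R}\pair{\sigma_i}{g_t}.
\]
The function $a\mapsto\min\{1,\abs{a}\}$ is subadditive and bounded by $\abs{a}^p$, and the increments of $f_t$ belong to $\{0,1,-1\}$. Therefore
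\[
\abs{f_t(u)-f_t(v)}\le\sum_l\min\{1,\abs{a_l}\}\abs{f_t(x_l)-f_t(y_l)}+\sum_{i\in R}\abs{\pair{\sigma_i}{g_t}}^p.
\]
We integrate in $t$, using $\int_\RR\abs{f_t(x)-f_t(y)}\,dt=\abs{f(x)-f(y)}$. For the last sum, note that any expansion $\sigma_i=\sum_jb_j\Delta(x'_j,y'_j)$ satisfies
\[
\int_\RR\abs{\pair{\sigma_i}{g_t}}^p\,dt\le\sum_j\abs{b_j}^p\abs{g(x'_j)-g(y'_j)}\le\sum_j\abs{b_j}^pD(x'_j,y'_j).
\]
By \eqref{eq:norm}, this integral is at most $\norm{\sigma_i}^p$.
\end{proof}

\section{Uniform growth along blocks of separated balls}\label{sec:blocks}\noindent
Let $0<p<1$ and let $X$ be a nonzero $p$-Banach space. Fix $e\in X$ with $\norm{e}=1$ and put
\[
z_i=6^{1/p}\,i\,e,\qquad i\in\NN.
\]
Then $D(z_i,z_j)=6\abs{i-j}^p$, so the balls $U(z_i,3)$ are pairwise disjoint. Since $p<1$, there is $k_0\in\NN$ such that
\begin{equation}\label{eq:k0}
2+\frac{24k^p}{\eta}\le\frac{k}{18},\qquad k\ge k_0.
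\end{equation}
In particular $k_0\ge36$. Partition $\NN$ into \emph{blocks} $I_k$, $k\ge k_0$, where $I_k$ consists of $k$ consecutive integers.

\begin{proposition}\label{prop:growth}
Let $K$ be a finite set of integers not smaller than $k_0$, and let $I=\bigcup_{k\in K}I_k$. For each $i\in I$ let $\sigma_i\in\Pcal$ be carried by $z_i+B_X$, and assume that $\norm{\sigma_i}^p$ has the same value $s_k$ for all $i\in I_k$. Then
\[
\norm{\Delta(u,v)+\sum_{i\in I}\sigma_i}^p\ge\norm{u-v}^p+\frac1{16}\sum_{k\in K}ks_k,\qquad u,v\in X.
\]
\end{proposition}

\begin{proof}
Fix an expansion \eqref{eq:exp} of $\Delta(u,v)+\sum_{i\in I}\sigma_i$, and let $c$ be its cost. By \eqref{eq:norm}, it suffices to bound $c$ from below. We abbreviate $M_{z_i}$ and $\Lambda_{z_i}$ to $M_i$ and $\Lambda_i$.

\smallskip
\emph{Step 1: sorting the balls.}
Call $i\in I$ \emph{exceptional} if $U(z_i,3)$ contains $u$ or $v$. There are at most two such indices. By Lemma~\ref{lem:local},
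\begin{equation}\label{eq:each}
M_i(r)\ge s_k/4\qquad\text{if $i\in I_k$ is not exceptional and $r\ge2$.}
\end{equation}
Call $k\in K$ \emph{heavy} if $\sum_{i\in I_k}M_i(3)\ge24k^p$, and \emph{light} otherwise. We split $I$ into three parts:
\begin{itemize}[leftmargin=*]
\item $H$ is the union of the blocks $I_k$ with $k$ heavy;
\item $G$ is the set of nonexceptional $i\in I\setminus H$ with $M_i(3)\le\eta$;
\item $R=I\setminus(H\cup G)$.
\end{itemize}
If $k$ is light, at most $24k^p/\eta$ indices $i\in I_k$ have $M_i(3)>\eta$. So, by \eqref{eq:k0},
\begin{equation}\label{eq:few}
\#(R\cap I_k)\le k/18.
\end{equation}
Put $r_i=3$ for $i\in H$. For $i\in G$, let $r_i\in(2,3)$ be a radius provided by Lemma~\ref{lem:radius}. For $i\in H\cup G$ write $U_i=U(z_i,r_i)$ and $D_i=D_{z_i,r_i}$.

\smallskip
\emph{Step 2: the test function.}
Let $\lambda$ denote Lebesgue measure, and set
\[
J=\bigcup_{i\in H}\,[D(u,z_i)-3,\,D(u,z_i)+3].
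\]
The numbers $D(u,z_i)$, $i\in I_k$, differ from one another by at most $6k^p$. Hence
\[
\lambda(J)\le\sum_{k\text{ heavy}}(6k^p+6)\le\sum_{k\text{ heavy}}12k^p.
\]
Define $\kappa\colon X\to X$ by $\kappa(x)=z_i$ if $x\in U_i$ for some $i\in H\cup G$, and $\kappa(x)=x$ otherwise. Put
\[
g(x)=\lambda\big([0,D(u,x)]\setminus J\big),\qquad f=g\circ\kappa.
\]
The function $g$ is $1$-Lipschitz for $D$, and it is constant on $U_i$ for each $i\in H$. Thus $f=g$ outside $\bigcup_{i\in G}U_i$. In particular, $f=g$ at $u$, at $v$, and on $z_i+B_X$ for $i\in R$. For $i\in H\cup G$, $f$ is constant on $z_i+B_X$. Since $g(v)-g(u)\ge D(u,v)-\lambda(J)$, Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:tested}
D(u,v)-\sum_{k\text{ heavy}}12k^p\le\sum_l\min\{1,\abs{a_l}\}\abs{f(x_l)-f(y_l)}+\sum_{i\in R}\norm{\sigma_i}^p.
\end{equation}

\smallskip
\emph{Step 3: the increments of $f$.}
Given $x,y\in X$, let $\Sigma=\Sigma(x,y)$ be the set of $i\in H\cup G$ for which $U_i$ contains exactly one of $x,y$, and put
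\[
E(x,y)=D(x,y)-\sum_{i\in H\cup G}D_i(x,y).
\]
We claim that
\begin{equation}\label{eq:incr}
E(x,y)\ge0\quad\text{and}\quad\abs{f(x)-f(y)}\le E(x,y)+3\,\#(\Sigma\cap G).
\end{equation}
If $x$ and $y$ lie in the same ball $U_i$, then $f(x)=f(y)$ and $E(x,y)=D(x,y)-D_i(x,y)\ge0$, so \eqref{eq:incr} holds.

Otherwise, $\Sigma$ consists of the indices, at most two, of the balls containing $x$ or $y$. By \eqref{eq:out} and the triangle inequality,
\begin{equation}\label{eq:E}
\begin{split}
E(x,y)&=D(x,y)+D(x,\kappa(x))+D(y,\kappa(y))-\sum_{i\in\Sigma}r_i\\
&\ge D(\kappa(x),\kappa(y))-\sum_{i\in\Sigma}r_i.
\end{split}
\end{equation}
The last quantity is nonnegative. Indeed, if $\Sigma=\{i\}$, one of $\kappa(x),\kappa(y)$ is $z_i$ and the other lies outside $U_i$. If $\Sigma=\{i,j\}$, then $D(z_i,z_j)\ge6\ge r_i+r_j$.

Now $\abs{f(x)-f(y)}$ is the measure of the part outside $J$ of the interval with endpoints $D(u,\kappa(x))$ and $D(u,\kappa(y))$. This interval has length at most $D(\kappa(x),\kappa(y))$. For each $i\in\Sigma\cap H$, the corresponding endpoint is the center of an interval of radius $3$ contained in $J$. Hence
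\[
\abs{f(x)-f(y)}\le\big(D(\kappa(x),\kappa(y))-3\,\#(\Sigma\cap H)\big)_+.
\]
Together with \eqref{eq:E} and $r_i\le3$, this proves \eqref{eq:incr}.

\smallskip
\emph{Step 4: summation.}
Note that $i\in\Sigma(x_l,y_l)$ if and only if $l\in\Lambda_i(r_i)$. We apply \eqref{eq:incr} to each pair $(x_l,y_l)$, bounding $\min\{1,\abs{a_l}\}$ by $\abs{a_l}^p$ in front of the first summand and by $\abs{a_l}$ in front of the second. By the choice of the radii,
\begin{align*}
\sum_l\min\{1,\abs{a_l}\}\abs{f(x_l)-f(y_l)}
&\le c-\sum_{i\in H\cup G}M_i(r_i)+3\sum_{i\in G}\sum_{l\in\Lambda_i(r_i)}\abs{a_l}\\
&\le c-\sum_{i\in H}M_i(3)-\frac12\sum_{i\in G}M_i(r_i).
\end{align*}
Substituting this in \eqref{eq:tested} gives
\[
c-D(u,v)\ge\sum_{k\text{ heavy}}\Bigg(\sum_{i\in I_k}M_i(3)-12k^p\Bigg)+\frac12\sum_{i\in G}M_i(r_i)-\sum_{i\in R}\norm{\sigma_i}^p.
\]
By \eqref{eq:each}, a heavy $k$ contributes to the right side at least
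\[
\frac12\sum_{i\in I_k}M_i(3)\ge\frac{(k-2)s_k}{8}\ge\frac{ks_k}{16}.
\]
If $k$ is light and $b=\#(R\cap I_k)$, then by \eqref{eq:each} and \eqref{eq:few} its contribution is at least
\[
\frac{(k-b)s_k}{8}-bs_k=\frac{(k-9b)s_k}{8}\ge\frac{ks_k}{16}.
\]
Adding over $k\in K$ completes the proof.
\end{proof}

\section{A quotient with trivial dual}\label{sec:quotient}\noindent
We keep the notation of Section~\ref{sec:blocks}. For $k\ge k_0$ and $i\in I_k$, let $\tau_i\colon\Pcal\to\Pcal$ be the linear map determined by
\[
\tau_i\,\Delta(x,y)=k\,\Delta(z_i+x/k,\,z_i+y/k).
\]
It is a bijection, and both it and its inverse transform expansions into expansions of the same cost. By \eqref{eq:norm}, $\tau_i$ is an isometry. Moreover $\beta\circ\tau_i=\beta$, and $\tau_i$ sends vectors carried by $kB_X$ to vectors carried by $z_i+B_X$. Set
\[
\Phi_k=(32/k)^{1/p}\sum_{i\in I_k}\tau_i,
\]
and let $W$ be the closed linear span in $\F_p(X)$ of
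\[
\{\Phi_k\nu-\nu\colon k\ge k_0,\ \nu\in\Pcal\text{ is carried by }kB_X\}.
\]

\begin{lemma}\label{lem:W}
For all $u,v\in X$, $t\in\RR$ and $w\in W$,
\[
\norm{t\,\Delta(u,v)+w}^p\ge\abs{t}^p\norm{u-v}^p+\frac1{33}\norm{w}^p.
\]
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. By homogeneity and density we may assume that $t=1$ and $w=\sum_{k\in K}(\Phi_k\nu_k-\nu_k)$, where $K$ is finite and $\nu_k$ is carried by $kB_X$. Proposition~\ref{prop:growth} applies to the vectors $\sigma_i=(32/k)^{1/p}\tau_i\nu_k$, $i\in I_k$, for which $ks_k=32\norm{\nu_k}^p$. Therefore
\begin{align*}
\norm{\Delta(u,v)+w}^p
&\ge\norm{\Delta(u,v)+\sum_{k\in K}\Phi_k\nu_k}^p-\sum_{k\in K}\norm{\nu_k}^p\\
&\ge\norm{u-v}^p+\sum_{k\in K}\norm{\nu_k}^p.
\end{align*}
It remains to observe that $\norm{w}^p\le33\sum_{k\in K}\norm{\nu_k}^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:W} gives condition~\ref{it:a} of Proposition~\ref{prop:scheme}. Any $\nu\in\Pcal$ is carried by $kB_X$ for all large $k$, so condition~\ref{it:b} holds with $C=32$ and the $k$ vectors $\tau_i\nu$, $i\in I_k$.
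\end{proof}

An equivalent renorming of the domain need not preserve isometries, so the Aoki--Rolewicz theorem alone does not extend Theorem~\ref{thm:main} to arbitrary quasi-norms. The extra term in Lemma~\ref{lem:W} supplies what is missing.

\begin{corollary}\label{cor:quasi}
Every nonzero quasi-Banach space $X$ has an isometric embedding $\varphi$ into a quasi-Banach space $Y$ such that $\varphi(0)=0$, $[\varphi(X)]=Y$, $Y^*=\{0\}$, and Theorem~\ref{thm:main}\ref{it:lin} holds.
\end{corollary}

\begin{proof}
Let $\norm{\cdot}_0$ be the given quasi-norm. By the Aoki--Rolewicz theorem (see \cite{KPR}), it is equivalent to a $p$-norm $\norm{\cdot}$ for some $p<1$. Construct $W$, $Y$ and $\varphi$ for this $p$-norm.

Suppose that $t(\varphi(u)-\varphi(v))=t'(\varphi(u')-\varphi(v'))$. Then the vectors $\mu=t\Delta(u,v)$ and $\mu'=t'\Delta(u',v')$ differ by some $w\in W$. Lemma~\ref{lem:W} shows that each of $\norm{\mu}^p$, $\norm{\mu'}^p$ exceeds the other by at least $\norm{w}^p/33$. Hence $w=0$, and taking barycenters gives $t(u-v)=t'(u'-v')$.

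We may therefore define
\[
\norm{t(\varphi(u)-\varphi(v))}_0=\norm{t(u-v)}_0,\qquad t\in\RR,\ u,v\in X,
\]
and $\norm{y}_0=\norm{y}$ for all other $y\in Y$. This function is absolutely homogeneous and equivalent to the $p$-norm of $Y$, so it is a complete quasi-norm. It makes $\varphi$ isometric on $(X,\norm{\cdot}_0)$, and the other conclusions are unaffected by the renorming.
\end{proof}

If the only aim is to rule out a left inverse, one vector of $W$ is enough.

\begin{corollary}\label{cor:line}
Let $0<p<1$ and let $X$ be a nonzero $p$-Banach space. There is $\rho\in\Pcal$ such that the natural map of $X$ into $Y=\F_p(X)/[\rho]$ is an isometric embedding with no linear left inverse on the span of its range. If $X^*\ne\{0\}$, then $\rho$ can be chosen so that $Y\simeq\F_p(X)$.
\end{corollary}

\begin{proof}
Take $k\ge k_0$ with $32^{1/p}k^{1-1/p}<1$, and put $\rho=\Phi_k\delta(e)-\delta(e)\in W$. The natural map is isometric by Lemma~\ref{lem:W}. A linear left inverse would force $\beta(\rho)=0$, whereas $\beta(\rho)=(32^{1/p}k^{1-1/p}-1)e$.

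If $X^*\ne\{0\}$, choose the unit vector $e$ so that $x^*(e)=1$ for some $x^*\in X^*$. The linearization of $x^*$ does not vanish at $\rho$, so $Y$ is isomorphic to its kernel, a closed hyperplane of $\F_p(X)$. Any two closed hyperplanes of a quasi-Banach space are isomorphic (see \cite[Lemma 4.1]{AAC}). Thus it suffices to show that $\F_p(X)\simeq\F_p(X)\oplus\RR$.

The map
\[
x\longmapsto\big((1-\abs{x^*(x)-2n-1})_+\big)_{n\ge1}
\]
vanishes at $0$, and it is Lipschitz from $X$ into $\ell_p$ because each of its values has at most one nonzero coordinate. Its linearization sends the norm-one vector $\Delta((2n+1)e,2ne)$ to the $n$th unit vector. Hence $\F_p(X)$ has a complemented copy of $\ell_p$, and the isomorphism follows from $\ell_p\simeq\ell_p\oplus\RR$.
\end{proof}

\section{Counterexamples of codimension two}\label{sec:codim}\noindent
The $p$-norm in Theorem~\ref{thm:codim} is obtained by twisting a norm with a homogeneous map, as in the twisted sums of Ribe \cite{Ribe} and Kalton and Peck \cite{KP}. Our map is
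\[
\Theta(a,b)=\sgn(a)\min\{\abs{a},\abs{b}\},\qquad a,b\in\RR.
\]
It satisfies $\Theta(ta,tb)=t\,\Theta(a,b)$ for all real $t$. Being the median of $a$, $b$ and $-b$, it is $1$-Lipschitz for the maximum norm. Although $\Theta$ is not linear, it behaves additively on the chords of a certain plane curve. Put
\[
f(t)=(\abs{t}-1)_+,\qquad g(t)=\sgn(t)f(t).
\]

\begin{lemma}\label{lem:chord}
For all $s,t\in\RR$, $\Theta(\abs{t}-\abs{s},\,g(t)-g(s))=f(t)-f(s)$.
\end{lemma}

\begin{proof}
Both sides change sign when $s$ and $t$ are interchanged, so assume that $\abs{t}\ge\abs{s}$. Then
\[
f(t)-f(s)\le\abs{t}-\abs{s}\qquad\text{and}\qquad f(t)-f(s)\le\abs{g(t)-g(s)},
\]
the second because $f=\abs{g}$. The first inequality is an equality if $\abs{s}\ge1$, and the second is an equality if $\abs{s}\le1$. So $f(t)-f(s)$ is the smaller of the two upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
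Let $P$ be the given projection, and take an Auerbach basis $w_1,w_2$ of $\ker P$. These are unit vectors whose coordinate functionals have norm one. Composing the functionals with $\Id_Z-P$ gives $w_1^*,w_2^*\in Z^*$, of norm at most $2$, which vanish on $X$. The function
\[
\theta(z)=\Theta(w_1^*(z),w_2^*(z)),\qquad z\in Z,
\]
is homogeneous and $2$-Lipschitz, so
\[
\abs{\theta(z+z')-\theta(z)-\theta(z')}\le4\norm{z'}.
\]
Pick $e\in X$ and $x^*\in X^*$ of norm one with $x^*(e)=1$. Choose $0<\xi<1$ with $2\xi\le\varepsilon$ and $1+8\xi\le2^{1/p}-1$, and define
\[
N(z)=\max\big\{\norm{Pz-\xi\,\theta(z)e},\ (1+\xi)^{-1}\norm{z}\big\}.
\]
Then $N$ is absolutely homogeneous and $(1+\xi)^{-1}\norm{z}\le N(z)\le(1+2\xi)\norm{z}$. Furthermore,
\[
N(z+z')\le N(z)+N(z')+4\xi\norm{z'}\le N(z)+(2^{1/p}-1)N(z').
\]
The function $t\mapsto(1+t^p)^{1/p}$ is concave, so it is at least $1+(2^{1/p}-1)t$ on $[0,1]$. If $z\neq0$ and $N(z')\le N(z)$, taking $t=N(z')/N(z)$ gives $N(z+z')^p\le N(z)^p+N(z')^p$. By symmetry, $N$ is a $p$-norm.

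Now let
\[
\psi(t)=\xi f(t)e+\abs{t}w_1+g(t)w_2,\qquad\varphi(x)=x+\frac{\xi}{3}\,\psi(x^*(x)).
\]
Clearly $\varphi(0)=0$. Fix $x,y\in X$, and put $z=\varphi(x)-\varphi(y)$, $t=x^*(x)$ and $s=x^*(y)$. Since $\psi$ is $3$-Lipschitz, $\norm{z}\le(1+\xi)\norm{x-y}$. By Lemma~\ref{lem:chord},
\[
Pz=x-y+\frac{\xi^2}{3}(f(t)-f(s))e=x-y+\xi\,\theta(z)e.
\]
Hence $N(z)=\norm{x-y}$, and $\varphi$ is isometric.

Finally,
\[
\varphi(\pm e)=\pm e+\frac{\xi}{3}w_1,\qquad\varphi(\pm2e)=\pm2e+\frac{\xi}{3}(\xi e+2w_1\pm w_2).
\]
Thus $\spn(\varphi(X))$ contains $e$, $w_1$ and $w_2$. It then contains $X$ as well, so it equals $Z$. The same formulas give
\[
\varphi(2e)+\varphi(-2e)-2\varphi(e)-2\varphi(-e)=\frac{\xi^2}{3}\big(\varphi(e)-\varphi(-e)\big).
\]
A linear left inverse would send the left side to $0$ and the right side to $2\xi^2e/3$, which is impossible.
\end{proof}

For $X=\RR$ the example has dimension three. We finish by showing that there is none of smaller dimension. The argument is a Lipschitz version of Terracini's classical description of the tangent spaces to a secant variety.

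\begin{proposition}\label{prop:plane}
Let $Y$ be a quasi-normed space of dimension at most two, and let $\varphi\colon\RR\to Y$ be an isometric embedding with $\varphi(0)=0$. Then $T\circ\varphi=\Id_\RR$ for some linear map $T\colon\spn(\varphi(\RR))\to\RR$.
\end{proposition}

\begin{proof}
An isometry between one-dimensional spaces which fixes the origin is linear. So assume that $Y=\spn(\varphi(\RR))$ has dimension two. The quasi-norm of $Y$ is equivalent to a norm. Hence the curve $\Gamma(t)=(t,\varphi(t))$ in $\RR\times Y$ is Lipschitz, and it is differentiable on a set $\Omega$ of full measure. The continuous map
\[
F(a,s,t)=a\,(\Gamma(t)-\Gamma(s)),\qquad(a,s,t)\in\RR^3,
\]
takes values in $\{(r,y)\colon\abs{r}=\norm{y}\}$. This set has empty interior, because it meets each line $\RR\times\{y\}$ in at most two points.

If $s,t\in\Omega$, then $F$ is differentiable at $(1,s,t)$. By Brouwer's fixed point theorem, the image of a continuous map of $\RR^3$ into itself has interior points as soon as the map has an invertible derivative at one point. Therefore the partial derivatives $\Gamma(t)-\Gamma(s)$, $-\Gamma'(s)$ and $\Gamma'(t)$ are linearly dependent. In other words, any two of the tangent lines $\Gamma(t)+\RR\,\Gamma'(t)$, $t\in\Omega$, meet in the projective completion of $\RR\times Y$.

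Lines which meet pairwise are all coplanar or all concurrent. Indeed, suppose that two distinct lines of the family meet at $O$ and span the plane $\Pi$. Then every line of the family passes through $O$ or lies in $\Pi$, and a line through $O$ not contained in $\Pi$ cannot meet a line of $\Pi$ that avoids $O$.

If the tangent lines are coplanar, then $\Gamma(\RR)$ lies in a plane, by continuity. If they meet at a point at infinity, then $\varphi'$ is constant on $\Omega$, and $\Gamma(\RR)$ is a line. If they meet at a point $(t_0,y_0)$, then $\varphi(t)-y_0=(t-t_0)\varphi'(t)$ on $\Omega$. In this case the locally Lipschitz function $(\varphi(t)-y_0)/(t-t_0)$ has zero derivative almost everywhere, so it is constant on each side of $t_0$. Thus $\Gamma(\RR)$ is the union of two rays with a common endpoint.

In every case $\Gamma(\RR)$ lies in a plane, which contains $\Gamma(0)=0$. So $\spn(\Gamma(\RR))$ has dimension at most two. Its projection to $Y$ is onto, hence bijective, and the first coordinate of the inverse map is the required $T$.
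\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb}
F.~Albiac, \emph{Nonlinear structure of some classical quasi-Banach spaces and $F$-spaces}, J. Math. Anal. Appl. \textbf{340} (2008), 1312--1325.

\bibitem{AA}
F.~Albiac and J.~L.~Ansorena, \emph{Lipschitz extensions into $p$-Banach spaces, and canonical embeddings of Lipschitz-free $p$-spaces for $0<p<1$}, arXiv:2603.28193 (2026).

\bibitem{Schur}
F.~Albiac, J.~L.~Ansorena and M.~C\'uth, \emph{Structural consequences of the Schur $p$-property for Lipschitz-free $p$-spaces}, arXiv:2609.10747 (2026).

\bibitem{AAC}
F.~Albiac, J.~L.~Ansorena and M.~C\'uth, \emph{Isometries without linear shadows: failure of Figiel's theorem beyond local convexity}, arXiv:2610.07448 (2026).

\bibitem{AACD}
F.~Albiac, J.~L.~Ansorena, M.~C\'uth and M.~Doucha, \emph{Lipschitz free $p$-spaces for $0<p<1$}, Israel J. Math. \textbf{240} (2020), 65--98.

\bibitem{AK}
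F.~Albiac and N.~J.~Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009), 317--335.

\bibitem{BCM}
M.~Bernot, V.~Caselles and J.-M.~Morel, \emph{Optimal transportation networks}, Lecture Notes in Math., vol.~1955, Springer, 2009.

\bibitem{Fig}
T.~Figiel, \emph{On nonlinear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 185--188.

\bibitem{GK}
G.~Godefroy and N.~J.~Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{KP}
N.~J.~Kalton and N.~T.~Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{KPR}
N.~J.~Kalton, N.~T.~Peck and J.~W.~Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser., vol.~89, Cambridge University Press, 1984.

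\bibitem{MU}
S.~Mazur and S.~Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

\bibitem{Ribe}
M.~Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. \textbf{73} (1979), 351--355.

\bibitem{Rol}
S.~Rolewicz, \emph{A generalization of the Mazur--Ulam theorem}, Studia Math. \textbf{31} (1968), 501--505.

\end{thebibliography}

\end{document}
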